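\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\vex}{v_{\mathrm{ex}}}
\newcommand{\vre}{v_{\mathrm{re}}}
\newcommand{\tend}{\tau_{\mathrm{end}}}
\newcommand{\pto}{\overset{p}{\to}}
\setlist[enumerate]{label=(\alph*),itemsep=1pt}

\title{Epidemic Waves under Rare Travel:\\ Sharp Timing and the Value of a Travel Ban}
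\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borgs, Huang and Zhao studied an SIR epidemic on two Erd\H{o}s--R\'enyi communities of size $n$ linked by travel at rate $\rho=\Theta(n^{-\alpha})$, and located the two outbreaks up to an error $o(\ln n)$. We locate them up to $o(1)$, for every travel rate $\rho\to0$. If $n\rho\to\infty$, the lag between the outbreaks is $\lambda^{-1}\ln\coth(\theta\rho\ln(n\rho)/\lambda)+o(1)$, where $\lambda$ is the growth rate and $\theta$ is an explicit constant. We find the effect of a travel ban imposed at any stage of the first outbreak. In particular, a ban imposed when that outbreak becomes macroscopic delays the second by an amount tending to zero. For $\rho=\Theta(1/n)$ we prove their conjecture that such a ban lowers the probability of a second outbreak without removing it. Finally, for any fixed network of communities with power-law travel rates, we determine every outbreak time up to $o(1)$.
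\end{abstract}

\section{Introduction}

When an outbreak starts in one region, how long is it before the next region has one, and how much time does closing the border buy? Borgs, Huang and Zhao \cite{BHZ} answered these questions to leading order in a stochastic network model. Two communities of $n$ individuals carry sparse random contact networks, and each individual makes short visits to the other community at rate $\rho$. For $\rho=\Theta(n^{-\alpha})$ with $0<\alpha<1$, their main theorem places the first crossing, the first outbreak and the second outbreak at times
\[
(\alpha,\ 1,\ 1+\alpha)\,\lambda^{-1}\ln n+o(\ln n).
\]
They also show that a travel ban imposed during the first outbreak does not change these asymptotics. An error of $o(\ln n)$, however, hides every bounded delay and many unbounded ones.

We determine all three times up to $o(1)$, and we do so for every $\rho\to0$. The second outbreak comes earlier than the leading term suggests: for $\rho=n^{-\alpha}$ the correction is $-\lambda^{-1}\ln\ln n$ plus a term of order one. The outbreak times are random at order one, but the lag between them is asymptotically deterministic as soon as $n\rho\to\infty$. It stays bounded when $\rho$ is of order $1/\ln n$ or larger.

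This precision lets us measure what a ban achieves. A ban imposed after $m$ cases prevents the second outbreak if $m\rho\to0$, prevents it with an explicit probability if $m\rho$ has a finite positive limit, and only changes its timing if $m\rho\to\infty$. We also prove two predictions made in the discussion section of \cite{BHZ}: one on travel rates of order $1/n$, and one on spread through more than two communities.

\paragraph{Related work.}
For one community, the picture of a deterministic curve with a random time shift is classical; see Barbour and Reinert \cite{BR} and Janson, Luczak and Windridge \cite{JLW}. For coupled populations, Gumbel-type laws for the first arrival were derived in approximate models in \cite{GBB,BGL}, and arrival times were estimated from linearized deterministic equations in \cite{CHS}. Scalia Tomba and Wallinga \cite{STW} explained how exponential growth limits the value of border control. Arino, Djuikem and Hurford \cite{ADH} recently studied the timing of border measures by branching approximations and simulation. Ball, Sirl and Trapman \cite{BST} rigorously analyzed the final outcome in a static, homogeneously mixing analogue of the regime $\rho=\Theta(1/n)$.

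Our logarithmic corrections come from the same mechanism as the Luria--Delbr\"uck effect for neutral mutations. For branching populations on a graph of traits, Brouard \cite{Bro} proved that only the shortest paths with the most neutral steps contribute, with one logarithm per step. Theorem~\ref{thm:many} has this structure. In our setting each community also saturates, which cuts off its contribution, and travelers return home.

From \cite{BHZ} we take the model, the heuristic observation that imports might enlarge the second epidemic by a factor $\ln n$, and the idea of a $16\times16$ matrix for edge counts that is triangular when $\rho=0$. Our proofs do not use their theorems.

\section{An SIR Epidemic on Communities with Travel}

\paragraph{Contact network.}
There are $K$ communities, and $K=2$ except in Theorem~\ref{thm:many}. The vertex set is the union of sets $V_1,\dots,V_K$ of size $n$, and vertices in $V_i$ have \emph{type} $i$. Each pair of vertices is joined independently with probability $c/n$. At any time each vertex is in one of the \emph{places} $1,\dots,K$. It is \emph{at home} if its place equals its type, and \emph{abroad} otherwise.

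\paragraph{Travel dynamics.}
A type $i$ vertex at home leaves for place $j$ at rate $\rho_{ij}$, and a vertex abroad goes home at rate $\mu$. These Markov chains are independent and stationary, except that the initially infected vertex starts at home. Put $\rho=\max\rho_{ij}$. For $K=2$ we take $\rho_{12}=\rho_{21}=\rho$. This is the model of \cite{BHZ}, where $\rho$ and $\mu$ are called $\rho_T$ and $\rho_H$.

\paragraph{SIR dynamics.}
Initially one vertex of type 1 is infectious and all others are susceptible. An infectious vertex recovers at rate $\gamma$. It infects each susceptible neighbor in the same place at rate $\beta$. Let $S_i(t)$ and $I_i(t)$ count the susceptible and infectious vertices of type $i$, and let $Y_i=n-S_i$ count those infected so far. Write $I=\sum_iI_i$ and $Y=\sum_iY_i$. The positive constants $c,\beta,\gamma,\mu$ are fixed, while $\rho\to0$ as $n\to\infty$.

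\paragraph{Key parameters.}
We assume $R_0:=c\beta/(\beta+\gamma)>1$, and put
\[
\lambda=c\beta-\beta-\gamma,\qquad \kappa=1-1/R_0=\lambda/(c\beta).
\]
Let $\BP$ be the branching process with one ancestor in which an individual dies at rate $\gamma$ and, at age $\ell$, gives birth at rate $c\beta e^{-\beta\ell}$. Let $\pi$ be its survival probability. The number born by time $t$, divided by $e^{\lambda t}$, has a limit $W$ with $\Pr(W>0)=\pi$ (Section~\ref{sec:early}). We write $W^+$ for $W$ conditioned to be positive.

The epidemic curve is defined through
\[
f(y)=y+R_0^{-1}\ln(1-y),\qquad F(y)=c\beta(1-y)f(y).
\]
The positive zero of $f$ is the final size $r_\infty$, and $f'(0)=\kappa$, $F'(0)=\lambda$. Let $y:\mathbb R\to(0,r_\infty)$ solve $\dot y=F(y)$ with $y(t)\sim e^{\lambda t}$ as $t\to-\infty$. Its inverse is
\[
T(\epsilon)=\frac{\ln\epsilon}{\lambda}+\int_0^\epsilon\Big(\frac1{F(v)}-\frac1{\lambda v}\Big)dv .
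\]
Finally, put $\lambda_*=\beta+\gamma-c\beta(1-r_\infty)>0$ and
\begin{align*}
\theta&=\frac{2c^2\beta}{(c-1)(c\beta+\mu)},\qquad\qquad x_m=\frac{\theta\rho\ln(m\rho)}{\lambda},\\
\vartheta&=\frac1\mu+\frac1{(c-1)(c\beta+\mu)}+\frac c{c-1}\int_0^\infty e^{-(c\beta+\mu)\ell-c(1-e^{-\beta\ell})}\,d\ell .
\end{align*}

\section{Results}

For $\epsilon\in(0,r_\infty)$, let $\tau_i(\epsilon)$ be the first time at which $Y_i\ge\epsilon n$. Let $\tau_{1\to2}$ be the first time at which $Y_2>0$, and $\tend$ the first time at which $I=0$. The outbreak is \emph{large} if $Y(\infty)\ge\ln n$. We write $O_P$ and $o_P$ for bounds in probability, and w.h.p.\ for ``with probability tending to one''.

\begin{definition}
Community $i$ has a \emph{wave centered at} the random time $t_i$ if
\[
\sup_{t\ge0}|Y_i(t)/n-y(t-t_i)|\pto0.
\]
By monotonicity, this is equivalent to $Y_i(\infty)/n\pto r_\infty$ together with $\tau_i(\epsilon)=t_i+T(\epsilon)+o_P(1)$ for every $\epsilon\in(0,r_\infty)$.
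\end{definition}

\paragraph{Heuristics.}
An import at time $s$ has about $e^{\lambda(t-s)}$ descendants at time $t$, and imports arrive at a rate proportional to $\rho e^{\lambda s}$. Every unit of time therefore adds the same amount, $\theta\rho$, to the ratio $Y_2/Y_1$. Imports begin when $Y_1\approx1/\rho$ and stop mattering when $Y_1\approx n$. This takes time $\lambda^{-1}\ln(n\rho)$, so the ratio reaches $x_n$, or $\tanh x_n$ once we allow for the flow back to community 1. A ban after $m$ cases replaces $n$ by $m$.

\paragraph{Formal statements.}
Below, $\lambda_+=\lambda+O(\rho)$ is the growth rate in the presence of travel, defined in Lemma~\ref{lem:spec}. It can be replaced by $\lambda$ when $\rho\ln n\to0$. The variables $W_n$ are determined by the initial phase of the epidemic. Conditioned on a large outbreak, $W_n\Rightarrow W^+$.

\begin{theorem}[No interventions]\label{thm:main}
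Let $\rho\to0$ and $n\rho\to\infty$.
\begin{enumerate}
\item The probability of a large outbreak tends to $\pi$. If the outbreak is not large, its size and duration are $O_P(1)$, and w.h.p.\ $Y_2(\infty)=0$.
\end{enumerate}
Conditioned on a large outbreak, the following hold.
\begin{enumerate}[resume]
\item $(W_n,\ \vartheta\rho W_ne^{\lambda\tau_{1\to2}})\Rightarrow(W^+,\mathsf E)$, where $\mathsf E$ is a unit exponential independent of $W^+$.
\item The two communities have waves centered at
\[
t_1=\frac1{\lambda_+}\ln\frac{2n}{(1+e^{-2x_n})W_n},\qquad t_2=t_1+\frac1\lambda\ln\coth x_n .
\]
\item $Y_2(\tau_1(\epsilon))=(1+o_P(1))\,n\,y\big(T(\epsilon)-\lambda^{-1}\ln\coth x_n\big)$.
\item $\tend=t_2+(1+o_P(1))\ln n/\min(\gamma,\lambda_*)$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $\rho=\Theta(n^{-\alpha})$ this contains the main theorem of \cite{BHZ}. If $\rho\sim an^{-\alpha}$, it gives
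\[
\lambda\tau_2(\epsilon)=(1+\alpha)\ln n-\ln\ln n-\ln\frac{a\theta(1-\alpha)W_n}{\lambda}+\lambda T(\epsilon)+o_P(1).
\]
It also sharpens their estimate $Y_2(\tau_1(\epsilon))=n^{1-\alpha+o(1)}$ to $(1+o_P(1))e^{\lambda T(\epsilon)}nx_n$.
\end{remark}

A \emph{ban at level $m$} freezes every vertex in its current place from the time $t_b=\inf\{t:Y_1(t)\ge m\}$ onward. We always assume $1\le m\le\epsilon_0n$ for a fixed $\epsilon_0<r_\infty$. Epidemics with and without an intervention are coupled so that they agree until it starts.

\begin{theorem}[Travel bans]\label{thm:ban}
Let $\rho\to0$ and impose a ban at level $m$. In (b) and (c), condition on a large outbreak.
\begin{enumerate}
\item If $m\rho\to0$, then $Y_2(\infty)=o_P(n)$.
\item If $m\rho\to\infty$, both communities have waves, and their centers differ by $\lambda^{-1}\ln\coth x_m$. If also $\rho\ln n\to0$, the ban changes $\tau_1(\epsilon)$ by $o_P(1)$ and delays $\tau_2(\epsilon)$ by
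\[
\frac1\lambda\ln\frac{\ln(n\rho)}{\ln(m\rho)}+o_P(1).
\]
\item If $m=\epsilon_0n$ and $n\rho\to\infty$, the ban changes $\tau_2(\epsilon)$ by $O_P\big(\rho+1/\ln(n\rho)\big)$.
\end{enumerate}
\end{theorem}

If $n\rho\to0$, then w.h.p.\ no type 2 vertex is ever infected (Lemma~\ref{lem:J}). In the remaining regimes only boundedly many infections cross the border. To describe them, let $n\rho\to\nu\in(0,\infty]$. Put $\Upsilon(t)=\nu y(t-\lambda^{-1}\ln\nu)$ if $\nu<\infty$, and $\Upsilon(t)=e^{\lambda t}$ if $\nu=\infty$. Define
\begin{gather*}
\cI(t)=\int_{-\infty}^te^{-\gamma(t-r)}d\Upsilon(r),\qquad
\cH(s,t)=c\beta\int_{-\infty}^te^{-\gamma(t-r)-\beta(t-\max(r,s))}d\Upsilon(r),\\
\cB(t)=\int_{-\infty}^t\cH(s,t)\exp\Big(-\mu(t-s)-\frac1\nu\int_s^t\cH(s,r)\,dr\Big)ds .
\end{gather*}

\begin{definition}
The \emph{import process} with ban time $b\in(-\infty,\infty]$ is as follows. Before time $b$, \emph{exports} and \emph{infected visitors} appear as independent Poisson processes with intensities $\cI$ and $\cB$. They represent infectious type 1 vertices arriving in place 2, and type 2 vertices infected in place 1. Each recovers at rate $\gamma$ and, before time $b$, goes home at rate $\mu$. At time $\ell$ after its arrival, an export that has neither left nor recovered produces \emph{seeds} at rate $c\beta e^{-\beta\ell}$. An infected visitor becomes a seed if it goes home before it recovers. The $k$th seed, appearing at time $s_k$, starts an independent copy of $\BP$ with limit $W^{(k)}$. Put $\cW=\sum_ke^{-\lambda s_k}W^{(k)}$, and let $\zeta\le\infty$ be the first time an infected visitor or a seed appears.
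\end{definition}

\begin{theorem}[Sparse travel and critical bans]\label{thm:sparse}
Let $\rho\to0$ and $n\rho\to\nu\in(0,\infty]$. Suppose that either $\nu<\infty$ and there is no ban (put $b=\infty$), or there is a ban at level $m$ with $m\rho\to\Upsilon(b)$ for some $b\in\mathbb R$. Condition on a large outbreak.
\begin{enumerate}
\item Community 1 has a wave centered at $t_1=\lambda^{-1}\ln(n/W_n)$. Without a ban, $\tau_{1\to2}-t_1+\lambda^{-1}\ln\nu\Rightarrow\zeta$.
\item There is a coupling with an import process independent of $W_n$ such that, on $\{\cW>0\}$, community 2 has a wave centered at $t_1-\lambda^{-1}\ln(\rho\cW)$, and on $\{\cW=0\}$ we have $Y_2(\infty)=o_P(n)$.
\item $\Pr(\cW>0)=1-e^{-\Theta(b)}$, where
\begin{gather*}
\Theta(b)=\int_{-\infty}^b\Big[\cI(t)\,q(b-t)+\frac{\pi\mu}{\mu+\gamma}\big(1-e^{-(\mu+\gamma)(b-t)}\big)\cB(t)\Big]dt,\\
q(r)=\int_0^\infty e^{-\gamma\ell-\mu\min(\ell,r)}\,\Psi'(\ell)\,d\ell,\qquad\Psi(\ell)=1-e^{-c\pi(1-e^{-\beta\ell})}.
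\end{gather*}
The function $\Theta$ is strictly increasing, and $0<\Theta(b)\le C\Upsilon(b)$ with $C=C(c,\beta,\gamma,\mu)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Intra-community intervention]\label{thm:intra}
Suppose that at time $\tau_1(\epsilon)$ the transmission rate in place 2 drops to $\beta'>0$, where $R_0':=c\beta'/(\beta'+\gamma)<1$. Condition on a large outbreak. If $n\rho\to\nu\in(0,\infty)$, then $Y_2(\infty)=O_P(1)$. If $n\rho\to\infty$ and $\rho\ln n\to0$, then
\[
Y_2(\infty)=(1+o_P(1))\Big(1+\frac{\kappa R_0'}{1-R_0'}\Big)e^{\lambda T(\epsilon)}\,nx_n .
\]
\end{theorem}

Now fix a connected graph on $\{1,\dots,K\}$. Suppose that $r_{ij}:=\rho_{ij}+\rho_{ji}$ vanishes unless $ij$ is an edge, and that on edges $r_{ij}\sim a_{ij}n^{-\alpha_{ij}}$ with $a_{ij}>0$ and $0<\alpha_{ij}<1$. Let $d_j$ be the distance from $1$ to $j$ for the edge lengths $\alpha_{ij}$, and let $k_j$ be the largest number of edges on a shortest path. For an edge $ij$, write $i\to j$ if $d_i+\alpha_{ij}=d_j$ and $k_i+1=k_j$. Put $\varphi_1\equiv1$ and, for $j\ne1$ and $s\ge d_j$,
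\[
\varphi_j(s)=\frac\theta{2\lambda}\sum_{i\to j}a_{ij}\int_{d_j}^{\min(s,1+d_i)}\varphi_i(r)\,dr .
\]
Then $\varphi_j(s)>0$ for $s>d_j$. Put $C_j=\varphi_j(1+d_j)$.

\begin{theorem}[Many communities]\label{thm:many}
In this setting, with no intervention, the probability of a large outbreak tends to $\pi$. Conditioned on a large outbreak, each community $j$ has a wave centered at
\[
t_j=\lambda^{-1}\big[(1+d_j)\ln n-k_j\ln\ln n-\ln(C_jW_n)\big].
\]
\end{theorem}

\section{Discussion}

A ban that fails to prevent the second wave buys little time. For $\rho=n^{-1/2}$, a ban after only $n^{3/4}$ cases buys one doubling time in the limit. A ban at a fixed fraction of the population buys $O_P(1/\ln n)$.

For $\rho\sim\nu/n$, Theorem~\ref{thm:sparse} shows that a ban at $\tau_1(\epsilon)$ strictly lowers the probability of a second wave and leaves it positive. Theorem~\ref{thm:intra} shows that an intervention inside community 2 prevents that wave w.h.p. This is the behavior conjectured in \cite{BHZ}, with one qualification. They expected a modest reduction, whereas the remaining probability is $O(\nu\epsilon)$, which is small if the outbreak is detected early. At the other end of the range, Theorem~\ref{thm:main}(d) shows that the condition $\rho\ln n\to0$ in Theorem~\ref{thm:intra} is needed for a sublinear outbreak. When $\rho$ is of order $1/\ln n$ or larger, community 2 already has order $n$ cases at time $\tau_1(\epsilon)$.

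We do not treat constant travel rates, other degree distributions, or interventions that change $c$. The extinction time is found only to first order, and we prove no lower bound matching Theorem~\ref{thm:ban}(c).

\section{Proof Overview}

\paragraph{Hiding the susceptibles.}
We reveal neither the graph nor the movements of susceptible vertices. The infection rates then have an exact formula, and all travel effects are controlled by one process $J$ (Appendix~\ref{app:prelim}).

\paragraph{A clock for each wave.}
An approximate conservation law reduces each community to the equation $\dot y=F(y)$. A martingale estimate shows that $T(Y_i/n)$ advances at unit speed once imports stop mattering (Appendix~\ref{app:wave}). It then remains to find the size of each epidemic at one earlier time.

\paragraph{The flow between communities.}
With many imports, we find this size from the two leading eigenvectors of the linearized dynamics, whose eigenvalues differ by $2\theta\rho+O(\rho^2)$ (Appendices~\ref{app:linear} and~\ref{app:main}). With few imports, we couple to the import process (Appendix~\ref{app:imports}). Appendix~\ref{app:int} treats interventions and sparse travel. Appendix~\ref{app:many} treats many communities by induction along shortest paths.

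\appendix
\section*{Appendix}

We write $C$ for a constant and $\Xi$ for an $O_P(1)$ random variable that does not depend on time. Both may change from line to line. The drift of a process $X$ is $\A X$. Its \emph{variance rate} is the density of the predictable quadratic variation of its martingale part. We assume $\liminf n\rho>0$; Lemma~\ref{lem:J}(b) and Theorem~\ref{thm:ban}(a) do not use this. Appendices~\ref{app:prelim} and~\ref{app:wave} allow any $K$ and any ban.

\section{Preliminaries}\label{app:prelim}

\subsection{Standard tools}

\begin{enumerate}[label=(P\arabic*)]
\item If $X\ge0$ and $\A X\le a$ with $a\ge0$, then for stopping times $\sigma\le\tau$, Lenglart's inequality \cite{Len} gives
\[
\Pr\Big(\sup_{[\sigma,\tau]}X\ge x\Big)\le\frac{x'}x+\Pr\Big(X(\sigma)+\int_\sigma^\tau a\,dt>x'\Big).
\]
So any $O_P$ or $o_P$ bound on $X(\sigma)+\int a$ passes to $\sup X$. In particular, a martingale is at most of the order of the square root of its integrated variance rate.
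\item A counting process with intensity $\Lambda$ is a unit Poisson process $\Pi$ run with the clock $\int\Lambda$. Since $\sup_x\Pi(x)/x<\infty$, its increment over $[\sigma,t]$ is at most $\Xi\int_\sigma^t\Lambda$, simultaneously for all $t\ge\sigma$.
\item Point processes with intensities can be built by thinning one Poisson random measure \cite{BM}. Two processes built this way agree w.h.p.\ if the absolute difference of their intensities, integrated up to their first disagreement, is $o_P(1)$.
\end{enumerate}

\subsection{Infection rates}

Let $t_u$ be the infection time of $u$. Let $\G_t$ be generated by the infections and recoveries up to time $t$, and by the path on $[t_u,t]$ of each vertex $u$ infected so far. Drifts refer to this filtration unless stated otherwise.

Under $\bP_j$, let $\phi$ be a fresh stationary travel path of type $j$, frozen at the ban if there is one. Let $L_{u\phi}(t)$ be the time that $u$ has spent infectious and in the same place as $\phi$. Put
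\[
w(\ell)=\frac{ce^{-\beta\ell}}{n-c+ce^{-\beta\ell}},\qquad A_\phi(t)=\sum_u\int_0^{L_{u\phi}(t)}\beta w(\ell)\,d\ell .
\]
Then $\frac cne^{-\beta\ell}\le w(\ell)\le\frac cne^{-\beta\ell}(1+C/n)$ and $0\le A_\phi\le CY/n\le C$.

\begin{lemma}\label{lem:rate}
Given $\G_t$, the paths on $[0,t]$ of the susceptible vertices are independent. A type $j$ path has density proportional to $e^{-A_\phi(t)}$ with respect to $\bP_j$. Hence type $j$ vertices are infected in place $i$ with intensity
\begin{equation}\label{eq:rate}
\Lambda^{ji}(t)=S_j(t)\,\frac{\bE_j[\dot A_\phi(t)e^{-A_\phi(t)};\ \phi(t)=i]}{\bE_j[e^{-A_\phi(t)}]}.
\end{equation}
\end{lemma}

\begin{proof}
Give each ordered pair $(u,v)$ an independent clock, which is exponential of rate $\beta$ with probability $c/n$ and infinite otherwise. Let it run while $u$ is infectious, $v$ is susceptible and they are in the same place. When it rings, $v$ is infected. At most one orientation of each pair is used, so this has the law of the model. The hazard rate of a clock is $\beta w(\ell)$. Thus, when all paths are revealed, a susceptible vertex with path $\phi$ is infected at rate $\dot A_\phi$.

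Fix a set $U$ and run the epidemic with $U$ deleted. This run is independent of the paths of $U$ and of the clocks pointing into $U$. The true susceptible set at time $t$ equals $U$ exactly when the run has infected everything outside $U$ and no clock into $U$ has rung. In that case the two processes agree up to time $t$. Given the run and the paths, the second condition has probability $\prod_{v\in U}e^{-A_{\phi_v}(t)}$. This proves the first claim, and averaging $\dot A_\phi$ gives \eqref{eq:rate}.
\end{proof}

Write $\Lambda_j=\sum_i\Lambda^{ji}$. A vertex becomes a \emph{traveler} when it is first both infectious and abroad. It \emph{touches} $j$ when it is infectious and has type $j$ or place $j$. Let $M(t)$ count the travelers so far, $N_j(t)$ the vertices that have touched $j$, and $M_j(t)$ the travelers among the latter. Then $N_j\le Y_j+M_j$, and only type 1 vertices are infected while $M=0$. Let $\ell_u^j$ be the time $u$ has spent in place $j$ since $t_u$. In the following sums, $u$ runs over infectious vertices:
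\[
Z_j(t)=\sum_{u\in V_j}e^{-\beta(t-t_u)},\qquad J(t)=\sum_u\big(1_{\{u\text{ is a traveler}\}}+\rho(1+t-t_u)\big).
\]

\begin{lemma}\label{lem:J}
\begin{enumerate}
\item We have $|\Lambda_j-c\beta Z_jS_j/n|\le CJ$. Also, for $i\ne j$,
\begin{equation}\label{eq:local}
\Lambda^{jj}=c\beta\frac{S_j}n\sum_{u\text{ in place }j}e^{-\beta\ell_u^j}+O(\rho(1+t)N_j),\qquad\Lambda^{ji}\le C\rho_{ji}N_i .
\end{equation}
\item We have $\A Y\le CI$, $\A M\le C\rho I$ and $\A J\le C\rho I-\gamma J$. Hence, if $\tau$ is a stopping time and $1+\int_0^\tau I=O_P(m)$, then
\[
M(\tau)+\sup_{t\le\tau}J(t)+\int_0^\tau J=O_P(\rho m).
\]
This applies with $\tau=\infty$ and $m=n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The density in Lemma~\ref{lem:rate} is bounded. So a susceptible path is abroad at some time in $[s,t]$ with conditional probability at most $C\rho(1+t-s)$. It is in place $i\ne j$ at time $t$ with conditional probability at most $C\rho_{ji}$. Each infectious $u$ contributes at most $C/n$ to $\dot A_\phi$. If neither $u$ nor $\phi$ is abroad during $[t_u,t]$, the contribution is $\beta w(t-t_u)$ when their types agree and $0$ otherwise. This gives the first bound in (a). Treating separately the paths that stay at home on $[0,t]$ gives \eqref{eq:local}.

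The same bounds show that infections occur at rate at most $CI$, and infections abroad at rate at most $C\rho I$. Infectious vertices leave home at rate at most $C\rho I$, and each term of $J$ is removed at rate $\gamma$. This gives the drifts in (b). Now apply (P1) to $M$ and to $J+\gamma\int J$. Finally, $\int_0^\infty I$ is at most the sum of all $Kn$ infectious periods.
\end{proof}

\subsection{The initial phase}\label{sec:early}

In $\BP$, let $Y^\BP$ count the individuals born so far, and let $Z^\BP$ be the sum of $e^{-\beta\,\mathrm{age}}$ over the living ones. Then $\A Z^\BP=\lambda Z^\BP$, and $Z^\BP-\kappa Y^\BP$ is a martingale. Both processes have variance rate at most $CZ^\BP$. Hence
\begin{equation}\label{eq:BP}
e^{-\lambda t}(Y^\BP,Z^\BP)\to(W,\kappa W)\quad\text{in }L^2,\qquad\mathbb EW=1/\kappa .
\end{equation}
The probability $\Pr(W=0)$ is less than $1$ and is a fixed point of the offspring generating function. So it equals the extinction probability $1-\pi$.

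On a fixed time interval, Lemma~\ref{lem:J} gives $Y=O_P(1)$, $M=0$ w.h.p., $J=o_P(1)$ and $\Lambda_1=c\beta Z_1+o_P(1)$. By (P3) the epidemic agrees with $\BP$ there w.h.p. The same is therefore true up to any time $t_0=t_0(n)\to\infty$ that grows slowly enough. We take $t_0$ so slow that $\rho t_0\to0$, $J(t_0)\pto0$, and $t_0$ is of smaller order than each of the later diverging times used in a given proof. Put
\[
W_n=\kappa^{-1}e^{-\lambda t_0}Z_1(t_0).
\]
The event $\{I(t_0)>0\}$ has probability tending to $\pi$, and given this event $W_n\Rightarrow W^+$. On its complement, the size and duration of the epidemic are $O_P(1)$, and w.h.p.\ only type 1 is infected.

We shall show that community 1 has a wave on $\{I(t_0)>0\}$. It follows that this event coincides with a large outbreak up to probability $o(1)$, which gives Theorem~\ref{thm:main}(a). From now on, ``conditioned on a large outbreak'' refers to this $\G_{t_0}$-measurable event.

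\section{The Course of a Wave}\label{app:wave}

For a vertex set $U$, define $Y_U$, $Z_U$ and $\Lambda_U$ as for $V_j$, and put $\cE_U=Z_U-nf(Y_U/n)$. Write $\cE_j=\cE_{V_j}$. We have $\A Z_U=\Lambda_U-(\beta+\gamma)Z_U$. Consider the condition
\begin{equation}\label{eq:D}
|\Lambda_U-c\beta Z_U(1-Y_U/n)|+Z_U/n\le CD,
\end{equation}
where $D\ge0$ is an adapted process. By Lemma~\ref{lem:J}, it holds for $U=V_j$ with $D=J$.

\begin{lemma}[Conservation]\label{lem:cons}
Assume \eqref{eq:D} and fix $\epsilon<1$. While $Y_U\le\epsilon n$, the process $\cE_U$ has drift $O(D)$ and variance rate $O(Z_U+D)$. Moreover $Y_j(\infty)\le(r_\infty+o_P(1))n$. If $U=V_j$, $\int_0^\tau D=O_P(a_n)$ and $Y_j(\tau)=O_P(b_n)$ with $b_n\ge1$, then
\[
\sup_{t\le\tau}|\cE_j(t)|=O_P(a_n+\sqrt{b_n}).
\]
\end{lemma}

\begin{proof}
An infection changes $\cE_U$ by $1-f'(Y_U/n)+O(1/n)=[R_0(1-Y_U/n)]^{-1}+O(1/n)$. Since $c\beta/R_0=\beta+\gamma$, the main terms in the drift cancel. The recovery of $u$ changes $\cE_U$ by $e^{-\beta(t-t_u)}\le1$, so the variance rate is at most $C(\Lambda_U+Z_U)$.

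Since $\int_0^\tau Z_j\le Y_j(\tau)/\beta$, (P1) gives the last bound up to the time at which $Y_j$ reaches $\epsilon n$. Take $D=J$, $\tau=\infty$ and $\epsilon>r_\infty$. Then $\cE_j=O_P(n\rho+\sqrt n)$ up to that time. If that time were finite, we would have $\cE_j\ge-nf(\epsilon)$ there, which is of order $n$. So w.h.p.\ it is infinite.
\end{proof}

\begin{lemma}[Clock]\label{lem:clock}
Let $\sigma$ be a stopping time, $U$ a set determined at time $\sigma$, and $\epsilon<r_\infty$. Suppose that $z:=Y_U(\sigma)\le\epsilon n$ and $z\pto\infty$. Suppose that after $\sigma$, \eqref{eq:D} holds with $D=D_0+n^{-1/4}Z_U$, where $D_0\ge0$ and
\[
|\cE_U(\sigma)|+\int_\sigma^{\sigma+\lambda^{-1}\ln n}e^{-\lambda(t-\sigma)}D_0\,dt=O_P(\delta_nz),\qquad\delta_n\to0 .
\]
Then w.h.p.\ $Y_U$ reaches $\epsilon n$ at a finite time $\tau$, and
\[
\sup_{\sigma\le t\le\tau}\big|T(Y_U(t)/n)-T(z/n)-(t-\sigma)\big|=O_P(\delta_n'),\qquad\delta_n':=\delta_n+z^{-1/2}+n^{-1/5}.
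\]
In particular, if $z=o_P(n)$ and $|U\triangle V_j|=o_P(n)$, community $j$ has a wave centered at $\sigma+\lambda^{-1}\ln(n/z)$.
\end{lemma}

\begin{proof}
Shift time so that $\sigma=0$, and work up to time $\min(\tau,\lambda^{-1}\ln n)$. Since $\A Z_U\le(\lambda+Cn^{-1/4})Z_U+CD_0$, (P1) gives $Z_U\le\Xi ze^{\lambda t}$. Hence $\int e^{-\lambda t}D=O_P(\delta_n'z)$.

Let $\cN$ be the martingale part of $\cE_U$. By Lemma~\ref{lem:cons}, the martingale $\int e^{-3\lambda t/4}d\cN$ has integrated variance rate $O_P(z)$. Integration by parts gives $|\cN(t)|\le\Xi\sqrt z\,e^{3\lambda t/4}$. Together with the bound on the drift of $\cE_U$, this yields $\int e^{-\lambda t}|\cE_U|\,dt=O_P(\delta_n'z)$.

The function $\Phi=e^{\lambda T}$ is smooth on $[0,r_\infty)$, with $\Phi(v)=v+O(v^2)$ and $\Phi'F=\lambda\Phi$. By \eqref{eq:D}, $\Lambda_U=nF(Y_U/n)+O(|\cE_U|+D)$. So the process $G=e^{-\lambda t}n\Phi(Y_U/n)$ has drift $e^{-\lambda t}O(|\cE_U|+D)$ and variance rate $e^{-2\lambda t}O(Z_U+D)$. It follows that $\sup|G(t)-G(0)|=O_P(\delta_n'z)$, while $G(0)$ is of order $z$. If $\tau\ge\lambda^{-1}\ln n$, then $G(\lambda^{-1}\ln n)\le C$, so this case has probability $o(1)$. Taking logarithms gives the estimate.

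The last claim follows by using all $\epsilon<r_\infty$ and the bound on $Y_j(\infty)$ in Lemma~\ref{lem:cons}.
\end{proof}

\begin{lemma}[Extinction]\label{lem:end}
If every community $j$ has a wave, centered at $t_j$, then
\[
\tend=\max_jt_j+(1+o_P(1))\ln n/\min(\gamma,\lambda_*).
\]
\end{lemma}

\begin{proof}
Fix a small $\eta>0$ and put $Z=\sum_jZ_j$. After $\sigma=\max_j\tau_j(r_\infty-\eta)$, Lemma~\ref{lem:J} gives
\[
\A Z\le-(\lambda_*-c\beta\eta)Z+CJ,\qquad\A I\le c\beta Z-\gamma I+CJ,\qquad\A J\le C\rho I-\gamma J .
\]
Let $X=Z+\eta I+C'J$. For a large constant $C'$ and large $n$, we get $\A X\le-\lambda'X$ with $\lambda'=\min(\gamma,\lambda_*)-3c\beta\eta$. By (P1), $X\le\Xi ne^{-\lambda'(t-\sigma)}$. Since $X\ge\eta$ until extinction, the upper bound follows.

For the lower bound, fix $j$ and let $\sigma=\tau_j(\epsilon)$. Let $Z^\circ$ be the part of $Z_j$ coming from vertices that are not travelers. By Lemmas~\ref{lem:J} and~\ref{lem:cons}, $Z^\circ(\sigma)=(f(\epsilon)+o_P(1))n$. So order $n$ vertices are infectious, and the last of them recovers after a further time $\gamma^{-1}\ln n-O_P(1)$.

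Next, stop if $Y_j$ exceeds $(r_\infty+\eta)n$, which w.h.p.\ never happens. By \eqref{eq:rate}, $Z^\circ$ jumps up by $1$ at rate at least $c\beta(1-r_\infty-\eta)(1-C\rho)Z^\circ$. Each of its terms is at most $1$, decays at rate $\beta$, and is removed at rate at most $\gamma+C\rho$. So while $Z^\circ$ exceeds a large constant,
\[
\A(1/Z^\circ)\le(\lambda_*+2c\beta\eta)/Z^\circ .
\]
By (P1), $Z^\circ$ needs time at least $\ln n/(\lambda_*+2c\beta\eta)-O_P(1)$ to fall below that constant. Let $\eta\to0$.
\end{proof}

\section{The Linear Phase}\label{app:linear}

Here $K=2$ and there is no ban. The \emph{state} of a vertex is $ji$ if it has type $j$ and place $i$. Let $Q$ be the generator of the travel chain on the four states. Put $p_{12}=p_{21}=\rho/(\rho+\mu)$ and $p_{11}=p_{22}=1-p_{12}$. Let $\chi(a,a')$ be $1$ if the states $a,a'$ have the same place, and $0$ otherwise. For $a'=ji$, define
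\[
X^{aa'}(t)=c\sum_{u\text{ infectious, in state }a}\bE_j[e^{-\beta L_{u\phi}(t)};\ \phi(t)=i],\qquad\bar\Lambda^{a'}=\beta\sum_a\chi(a,a')X^{aa'} .
\]
By \eqref{eq:rate},
\begin{equation}\label{eq:mult}
|\Lambda^{a}-\bar\Lambda^{a}|\le C(Y/n)\bar\Lambda^{a}.
\end{equation}

For a function $h$ on pairs of states, put $\langle h,X\rangle=\sum h(a,a')X^{aa'}$. A new infection in state $a$ increases this sum by $g_h(a):=c\sum_{a'}p_{a'}h(a,a')$. The Markov property of $\phi$ and of the infectious vertices gives
\begin{gather}
\A\langle h,X\rangle=\langle\cM h,X\rangle+\sum_a(\Lambda^a-\bar\Lambda^a)g_h(a),\label{eq:drift}\\
\cM h(a,a')=(Q\oplus Q)h(a,a')-\gamma h(a,a')+\beta\chi(a,a')\big(g_h(a')-h(a,a')\big).\notag
\end{gather}
Here $Q\oplus Q$ is the generator of two independent travel chains. Put
\[
\vex=\frac{c\beta}{c\beta+\mu},\qquad\vre=\frac\mu{\lambda+\gamma+\mu},\qquad\text{so that}\qquad\theta=\frac{2c\beta\,\vex}{\lambda+\gamma}.
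\]

\begin{lemma}\label{lem:spec}
For small $\rho$ there are real eigenvalues $\lambda_\pm=\lambda+O(\rho)$ of $\cM$ and eigenvectors $h_\pm$, all analytic in $\rho$, with the following properties. Put $h_1=(h_++h_-)/2$, $h_2=(h_+-h_-)/2$, $H_i=\langle h_i,X\rangle$ and $H_+=H_1+H_2$.
\begin{enumerate}
\item $h_+\ge\chi/C$ and $g_{h_2}(11)=0$.
\item $h_i(jj,kk)=c^{-1}1_{\{i=j=k\}}+O(\rho)$, and $|H_i-Z_i|\le CJ$.
\item $\cM h_2=\lambda_+h_2+\theta_\rho\rho\,(h_+-2h_2)$, where $\theta_\rho=\theta+O(\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Order the pairs in blocks (abroad, abroad), (home, abroad), (abroad, home), (home, home). In the last block, put $(11,11)$ and $(22,22)$ first. At $\rho=0$, the value $\cM h(a,a')$ involves only this pair and later ones. The diagonal entries equal $\lambda$ at $(11,11)$ and $(22,22)$, and are at most $-\gamma$ elsewhere.

The matrix $\cM$ commutes with the exchange of the labels 1 and 2. At $\rho=0$, $\lambda$ is a simple eigenvalue on the even functions and on the odd functions. Let $(\lambda_+,h_+)$ and $(\lambda_-,h_-)$ be the analytic continuations of these eigenpairs. At $\rho=0$ they vanish at $(11,22)$ and not at $(11,11)$, so we may normalize by $g_{h_\pm}(11)=1$. Then $g_{h_2}(11)=0$ and $g_{h_2}(22)=1$, and the first claim in (b) follows.

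If neither $u$ nor $\phi$ is abroad during $[t_u,t]$, then $L_{u\phi}=t-t_u$ when their types agree. So the contributions of a non-traveler $u$ to $H_i$ and $Z_i$ differ by $O(\rho(1+t-t_u))$. Every contribution is bounded. This proves (b).

The eigenvalue equation for $h_+$ reads
\[
(\lambda_++\gamma+\beta\chi-Q\oplus Q)h_+(a,a')=\beta\chi(a,a')g_{h_+}(a').
\]
The inverse of the matrix on the left is the resolvent of a killed Markov chain. It is nonnegative, with diagonal entries bounded below. Let $\rho=0$ and let $a'$ be a home state. Then the solution involves only $g_{h_+}(11)=g_{h_+}(22)=1$, so $h_+(a,a')\ge\chi(a,a')/C$. Hence $g_{h_+}>0$ on all four states. By continuity this persists for small $\rho$, and the resolvent formula gives $h_+\ge\chi/C$.

The identity in (c) holds with $\theta_\rho=(\lambda_+-\lambda_-)/(2\rho)$, so it remains to compute $\theta_0$. At $\rho=0$, the equation $\cM h_2=\lambda h_2$ gives in turn
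\begin{gather*}
h_2(12,11)=h_2(11,12)=h_2(21,11)=0,\qquad h_2(12,22)=\vex/c,\\
h_2(21,22)=\vre/c,\qquad g_{h_2}(21)=\vre,\qquad h_2(11,21)=\vex\vre/c .
\end{gather*}
Write $h_2(11,11)=\delta_1\rho+O(\rho^2)$ and $h_2(11,22)=\delta_2\rho+O(\rho^2)$. Take the terms of order $\rho$ in (c) at $(11,22)$ and at $(11,11)$, and in $g_{h_2}(11)=0$. They give
\[
(\lambda+\gamma)\delta_2=\frac{\vex(1+\vre)}c,\qquad\theta_0=-c^2\beta\delta_1,\qquad\delta_1+\delta_2+\frac{\vex\vre}{c\mu}=0 .
\]
Since $\vre/(\lambda+\gamma)+\vre/\mu=1/(\lambda+\gamma)$, we obtain $\theta_0=2c\beta\vex/(\lambda+\gamma)=\theta$.
\end{proof}

For $m\ge1$ put $s_m=\lambda_+^{-1}\ln m$, and let $t_*=s_{1/\rho}$.

\begin{proposition}\label{prop:lin}
\begin{enumerate}
\item $Y(t)+J(t)\le\Xi e^{\lambda_+t}$ for all $t\ge0$.
\item For fixed $\Delta$, the variables $Y_2$, $M$ and $J$ are $O_P(1)$ uniformly up to time $t_*+\Delta$. Also $\lim_{\Delta\to\infty}\limsup_n\Pr(M(t_*-\Delta)>0)=0$.
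\item Let $m\to\infty$ with $m=o(n)$, and fix $\Delta$. Uniformly for $|t-s_m|\le\Delta$,
\[
Y(t)=e^{\lambda_+t}(W_n+o_P(1)).
\]
\item If moreover $m\rho\to\infty$, then uniformly for $|t-s_m|\le\Delta$,
\[
Y_2(t)=\tfrac12(1-e^{-2x_m})\,e^{\lambda_+t}(W_n+o_P(1)).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By Lemma~\ref{lem:spec}(a), $\bar\Lambda^a\le CH_+$. So \eqref{eq:mult} and \eqref{eq:drift} give $\A H_+\le(\lambda_++CY/n)H_+$. Let $\sigma$ be the time at which $\int_0^tY/n$ reaches $1$. Up to $\sigma$, (P1) gives $H_+\le\Xi e^{\lambda_+t}$, and then (P2) gives $Y\le\Xi e^{\lambda_+t}$. Integrating this bound up to $\sigma$ shows that $n\le\Xi e^{\lambda_+\sigma}$. Since $Y\le2n$, the bound on $Y$ extends to all later times. Finally, $J\le Y+\rho(Y+\int_0^tY)$.

(b) By (a), $\rho\int_0^{t_*\pm\Delta}I\le\Xi e^{\pm\lambda_+\Delta}$. Lemma~\ref{lem:J}(b) and (P1) give the claims on $M$ and $J$, and $\int_0^{t_*+\Delta}J=O_P(1)$. For large fixed $\Delta'$, we have $Y_2(t_*-\Delta')=0$ with probability close to $1$. Now use $\A Y_2\le C(Y_2+J)$ and (P1) on $[t_*-\Delta',t_*+\Delta]$.

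(c) Write $\tilde H_i=e^{-\lambda_+t}H_i$ for $i\in\{+,2\}$. The drift of $\tilde H_+$ is $O(e^{-\lambda_+t}Y^2/n)$, and its variance rate is $O(e^{-2\lambda_+t}Y)$. By (a), their integrals over $[t_0,s_m+\Delta]$ are $O_P(m/n)$ and $O_P(e^{-\lambda_+t_0})$. Hence
\begin{equation}\label{eq:Hplus}
\tilde H_+(t)=\kappa W_n+o_P(1)\quad\text{uniformly on }[t_0,s_m+\Delta].
\end{equation}
Up to time $s_m+\Delta$, Lemma~\ref{lem:J}(b) bounds $J$ and $\int J$ by $O_P(\rho m)$. Lemmas~\ref{lem:spec}(b) and~\ref{lem:cons} then give
\begin{equation}\label{eq:HY}
H_i=\kappa Y_i+O(Y_i^2/n)+O_P\big(\rho m+\sqrt{b_n}\big)
\end{equation}
whenever $Y_i(s_m+\Delta)=O_P(b_n)$ and $b_n\ge1$. Take $b_n=m$ and sum over $i$.

(d) Put $\psi=\min(1,\rho\ln(m\rho))$. Then $\rho=o(\psi)$, and $1-e^{-2x_m}$ is of order $\psi$. We first show that
\begin{equation}\label{eq:apriori}
Y_2+J\le\Xi\psi e^{\lambda_+t}\quad\text{on }[t_*,s_m+\Delta].
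\end{equation}
For $\psi=1$ this is (a). Otherwise, note that $\A Z_2\le\lambda_+Z_2+CJ$, because $|\lambda_+-\lambda|Z_2\le CJ$. So for a large constant $C'$, the process $e^{-\lambda_+t}(Z_2+C'J)$ has drift at most $C\rho e^{-\lambda_+t}I\le\Xi\rho$. Its value at $t_*$ is $O_P(\rho)$ by (b). By (P1) it is $O_P(\psi)$ throughout the interval. Since $\Lambda_2\le C(Z_2+J)$, (P2) gives \eqref{eq:apriori}.

Next, $\bar\Lambda^a\le C(Y_2+J)$ for $a\ne11$, and $g_{h_2}(11)=0$. So the last term of \eqref{eq:drift} for $h_2$ is $O((Y_2+J)Y/n)$. An infectious vertex in state $11$ contributes $O(\rho)$ to $H_2$ and changes state at rate $\rho$. At most $Y_2+J$ infectious vertices are in other states. Hence $H_2$ has variance rate $O(Y_2+J)$. By (a), (b), \eqref{eq:apriori} and Lemma~\ref{lem:spec}(c), uniformly on $[t_*,s_m+\Delta]$,
\[
\tilde H_2(t)=\theta_\rho\rho\int_{t_*}^t(\tilde H_+-2\tilde H_2)\,ds+O_P\Big(\rho+\frac{\psi m}n+\sqrt{\psi\rho}\Big).
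\]
The three errors are the initial value, the last term of \eqref{eq:drift}, and the martingale. All are $o_P(\psi)$. Solving this linear equation with the help of \eqref{eq:Hplus} gives
\[
\tilde H_2(t)=\tfrac12\big(1-e^{-2\theta_\rho\rho(t-t_*)}\big)\kappa W_n+o_P(\psi).
\]
For $|t-s_m|\le\Delta$ we have $\theta_\rho\rho(t-t_*)\sim x_m$. Finally, apply \eqref{eq:HY} with $b_n=\psi m$.
\end{proof}

\section{The Two Waves}\label{app:main}

\begin{proposition}\label{prop:waves}
Let $K=2$, and suppose there is no ban or a ban at a level of order $n$. Condition on a large outbreak. If $n\rho\to\infty$, then parts (c), (d) and (e) of Theorem~\ref{thm:main} hold. If $n\rho\to\nu\in(0,\infty)$, then community 1 has a wave centered at $\lambda^{-1}\ln(n/W_n)$.
\end{proposition}

\begin{proof}
Such a ban comes after time $s_n-O_P(1)$. Since $Y\le2n$, the bound $Y\le\Xi e^{\lambda_+t}$ holds for all $t$ with or without it.

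Suppose $n\rho\to\infty$. Let $\omega\to\infty$ so slowly that $\rho\ln\omega\to0$ and $\ln\omega=o(\ln(n\rho))$. Put $m=n/\omega$, $\sigma=s_m$ and $\psi=\min(1,\rho\ln(m\rho))$. W.h.p.\ $\sigma$ precedes the ban. By Proposition~\ref{prop:lin},
\[
z_{1,2}:=Y_{1,2}(\sigma)=\tfrac12(1\pm e^{-2x_m})\,mW_n(1+o_P(1)).
\]
These have orders $m$ and $\psi m$. Lemma~\ref{lem:cons} gives $\cE_i(\sigma)=O_P(\rho m+\sqrt{z_i})=o_P(z_i)$.

After $\sigma$ we have $I\le\min(2n,\Xi me^{\lambda_+(t-\sigma)})$. Since $|\lambda_+-\lambda|\ln\omega\to0$, it follows that $\int_\sigma^\infty e^{-\lambda(t-\sigma)}I=O_P(m\ln\omega)$. Using $\A J\le C\rho I-\gamma J$, $J(\sigma)=O_P(\rho m)$ and (P1), we get
\[
\int_\sigma^\infty e^{-\lambda(t-\sigma)}J\,dt=O_P(\rho m\ln\omega)=o_P(\psi m).
\]
So Lemma~\ref{lem:clock} applies to both types with $D_0=J$, and gives waves centered at $\sigma+\lambda^{-1}\ln(n/z_i)$. Since $x_m\sim x_n$ and $\rho\ln\omega\to0$, these centers equal $t_i+o_P(1)$. This proves (c).

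For (d), apply the uniform estimate of Lemma~\ref{lem:clock} to $V_2$, with some $\epsilon'\in(\epsilon,r_\infty)$, at the time $\tau_1(\epsilon)$. It gives $T(Y_2(\tau_1(\epsilon))/n)=T(\epsilon)-(t_2-t_1)+o_P(1)$. The function $\ln y$ is Lipschitz, so (d) follows. Part (e) is Lemma~\ref{lem:end}.

If $\nu<\infty$, take $\omega=\ln n$. Then $Y_2(\sigma)=O_P(1)$ by Proposition~\ref{prop:lin}(b), so $z_1=mW_n(1+o_P(1))$. Also $\int_0^\infty J=O_P(1)$. Apply Lemma~\ref{lem:clock} to $V_1$ as before.
\end{proof}

\section{The First Imports}\label{app:imports}

The next lemma holds for any $K$.

\begin{lemma}\label{lem:flux}
Fix $i\ne j$ and $t\in\mathbb R$. Let $t^\dagger$ and $m^\dagger$ be $\G_{t_0}$-measurable. Suppose that, in probability, $t^\dagger-t_0\to\infty$, $\rho t^\dagger\to0$, $m^\dagger\to\infty$ and $n/m^\dagger\to\nu\in(0,\infty]$. Suppose that w.h.p.\ there is no ban before $t^\dagger+t$, that
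\[
Y_i(t^\dagger+s)/m^\dagger\pto\Upsilon(s)\quad\text{for all }s\le t,
\]
and that $M_i=o_P(m^\dagger)$ and $N_j=o_P(n)$ at time $t^\dagger+t$. Then at that time
\[
I_i=m^\dagger(\cI(t)+o_P(1)),\qquad\Lambda^{ji}=\rho_{ji}m^\dagger(\cB(t)+o_P(1)).
\]
\end{lemma}

\begin{proof}
Measure time from $t^\dagger$, and fix $\Delta$ and $r'\le r\le t$. Consider the type $i$ vertices infected during $(-\Delta,r']$ that are still infectious at time $r$. Recoveries occur at rate $\gamma$, so by (P1) their number differs from $\int_{-\Delta}^{r'}e^{-\gamma(r-s)}dY_i(s)$ by $O_P(\sqrt{m^\dagger})$. Only $(\Upsilon(-\Delta)+o_P(1))m^\dagger$ type $i$ vertices were infected earlier. Letting $\Delta\to\infty$, we see that the counting measure of the infection times of the type $i$ vertices infectious at time $r$, divided by $m^\dagger$, converges weakly in probability to $e^{-\gamma(r-s)}1_{\{s\le r\}}d\Upsilon(s)$. This gives the claim on $I_i$.

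Now use \eqref{eq:rate}. With $\bP_j$-probability $1-o(1)$, the path $\phi$ has always been at home, and then $A_\phi\le CN_j/n$. So the denominator tends to $1$. Also $S_j\bP_j(\phi(t)=i)=(1+o_P(1))n\rho_{ji}/\mu$.

Given $\phi(t)=i$, the current trip began at a time $s$ such that $t-s$ is asymptotically exponential of rate $\mu$. With probability $1-o(1)$ it is the first trip. For such a path and $r\in[s,t]$, a non-traveler $u$ of type $i$ that is infectious at time $r$ has $L_{u\phi}(r)=r-\max(s,t_u)$. Travelers are negligible by assumption. The first paragraph therefore gives
\[
\frac n{m^\dagger}\dot A_\phi(r)\pto\cH(s,r),\qquad A_\phi(t)\pto\frac1\nu\int_s^t\cH(s,r)\,dr .
\]
For every path in place $i$, we have $n\dot A_\phi/m^\dagger\le CN_i/m^\dagger=O_P(1)$. Bounded convergence completes the proof.
\end{proof}

For $\nu=\infty$, direct integration gives $\cH(s,t)=\lambda e^{\lambda t}\big(1+e^{-c\beta(t-s)}/(c-1)\big)$ and
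\begin{equation}\label{eq:IB}
\cI(t)=\frac{\lambda e^{\lambda t}}{\lambda+\gamma},\qquad\cB(t)=\lambda e^{\lambda t}\Big(\frac1\mu+\frac1{(c-1)(c\beta+\mu)}\Big),\qquad\vex\cI(0)=\vre\cB(0)=\frac{\theta\kappa}2 .
\end{equation}

\begin{proposition}\label{prop:couple}
Let $K=2$ and $n\rho\to\nu\in(0,\infty]$. Suppose there is no ban ($b=\infty$), or a ban at level $m$ with $m\rho\to\Upsilon(b)$. Condition on a large outbreak, and put $t^\dagger=-\lambda^{-1}\ln(\rho W_n)$. If $\Delta_n\to\infty$ slowly enough, there is a coupling with an import process independent of $W_n$ such that the following holds w.h.p. Up to time $t^\dagger+\Delta_n$, the exports, the visitors infected before the ban, and the infections and recoveries in place 2 are those of the import process, shifted by $t^\dagger$.
\end{proposition}

\begin{proof}
Note that $t^\dagger=t_*+O_P(1)$. Without a ban, $\rho Y_1(t^\dagger+t)\pto\Upsilon(t)$ for each $t$. This follows from Proposition~\ref{prop:lin}(b,c) if $\nu=\infty$, and from Proposition~\ref{prop:waves} if $\nu<\infty$. In particular, a ban occurs at time $t^\dagger+b+o_P(1)$.

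Fix $\Delta$ and consider the window $|t-t^\dagger|\le\Delta$. There $\rho Y$, $Y_2$ and $M$ are $O_P(1)$. Before the ban this is Proposition~\ref{prop:lin}. The bounds persist for a bounded time afterwards, by Lemma~\ref{lem:J} and the inequalities $\A Y\le CY$ and $\A Y_2\le C(Y_2+J)$.

Apply Lemma~\ref{lem:flux} with $m^\dagger=1/\rho$. Before the ban, the intensities of exports and of infected visitors converge to $\cI$ and $\cB$. They are bounded by $C\rho Y$, so they also converge in $L^1$ on the window. By \eqref{eq:local},
\[
\Lambda^{22}=c\beta\sum_{u\text{ in place }2}e^{-\beta\ell_u^2}+o_P(1).
\]
This is the rate at which the import process produces seeds and births. Recoveries and returns have the same rates in both processes. The remaining relevant events are an infection of a type 1 vertex in place 2, and a departure from home by a traveler or by an infectious type 2 vertex. Their total intensity is $O_P(\rho)$.

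By Proposition~\ref{prop:lin}(b), the probability that any traveler appears before the window tends to $0$ as $\Delta\to\infty$, and the same is true in the import process. Apply (P3) conditionally on $\G_{t_0}$, and let $\Delta\to\infty$ slowly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (c), (d) and (e) are in Proposition~\ref{prop:waves}, and (a) follows by Section~\ref{sec:early}. For (b), Proposition~\ref{prop:couple} gives $\tau_{1\to2}-t^\dagger\Rightarrow\zeta$, independently of $W_n$. The delay from an export's arrival to its first seed has the defective density
\[
c\beta\exp\big(-(\beta+\gamma+\mu)\ell-c(1-e^{-\beta\ell})\big).
\]
Convolve this with $\cI$, add $\cB$, and integrate up to time $t$. By \eqref{eq:IB} the result is $\vartheta e^{\lambda t}$. So $\Pr(\zeta>t)=\exp(-\vartheta e^{\lambda t})$, which is (b).
\end{proof}

\section{Interventions and Sparse Travel}\label{app:int}

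After an early ban it is better to group vertices by place than by type.

\begin{lemma}\label{lem:frozen}
Let $K=2$, and suppose that $m\to\infty$ and the ban occurs at time $t_b=s_m+O_P(1)$. Let $U_i$ be the set of vertices in place $i$ at the ban, and from then on add all paths up to $t_b$ to the filtration. Then $|U_i\triangle V_i|=o_P(n)$. At time $t_b$, the values of $Y$, $Z$ and $\cE$ for $U_i$ and for $V_i$ differ by $O_P(\rho m)$. After $t_b$, w.h.p.\ \eqref{eq:D} holds for $U_i$ with $D=D_0+n^{-1/4}Z_{U_i}$, where $D_0=O_P(\rho m)$ is constant in time.
\end{lemma}

\begin{proof}
Without a ban, let $X$ be the number of type $i$ vertices abroad minus $n\rho/(\rho+\mu)$. It has drift $-(\rho+\mu)X$, variance rate at most $Cn$, and initial value $O_P(\sqrt n)$. So $X=O_P(\sqrt n\ln n)$ uniformly up to time $\ln^2n$. Hence $|U_i|=n+O_P(\sqrt n\ln n)$ and $|U_i\triangle V_i|=o_P(n)$.

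Vertices are infected abroad, or go abroad after being infected, at total rate at most $C\rho Y$. By Proposition~\ref{prop:lin}(a), this happens $O_P(\rho m)$ times before the ban. This proves the second claim.

After the ban, a susceptible $v\in U_i$ is infected at rate $\dot A_{\phi_v}$. An infectious $u\in U_i$ contributes $\beta w(t-t_u)$ to this rate, unless $t_u<t_b$ and one of $u,v$ was abroad during $[t_u,t_b]$. Let $nD_0$ be the number of these exceptional pairs with $u$ infectious and $v$ susceptible at time $t_b$. Lemma~\ref{lem:rate} gives $\mathbb E[D_0\mid\G_{t_b}]\le CJ(t_b)=O_P(\rho m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ban}]
(a) Stop at the ban or at the appearance of the first traveler. Up to then, $\int I$ is at most the sum of $\lceil m\rceil$ infectious periods. By Lemma~\ref{lem:J}(b), w.h.p.\ no traveler appears before the ban. Then place 2 never contains an infectious vertex. So $Y_2(\infty)$ is at most the number of type 2 vertices abroad at the ban, which is $O_P(n\rho)$ by Lemma~\ref{lem:rate}.

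(b) Passing to subsequences, we may assume that $m$ is of order $n$ or that $m=o(n)$. In the first case, Proposition~\ref{prop:waves} applies and $x_m\sim x_n$. In the second, Proposition~\ref{prop:lin} gives $t_b=s_m+O_P(1)$ and $Y_2(t_b)=(1+o_P(1))m\tanh x_m$. Note that $\rho m=o(m\tanh x_m)$. By Lemmas~\ref{lem:cons} and~\ref{lem:frozen}, we can apply Lemma~\ref{lem:clock} to $U_1$ and $U_2$ with $\sigma=t_b$. The waves are centered at
\[
t_b+\lambda^{-1}\ln\frac nm\qquad\text{and}\qquad t_b+\lambda^{-1}\ln\frac n{m\tanh x_m}.
\]
If $\rho\ln n\to0$, then $t_b=\lambda^{-1}\ln(m/W_n)+o_P(1)$, so the first center agrees with Theorem~\ref{thm:main}. The delay of the second is $\lambda^{-1}\ln(\coth x_m/\coth x_n)=\lambda^{-1}\ln(x_n/x_m)+o(1)$.

(c) If $\tau_2(\epsilon)\le t_b$, the ban does not change it. Otherwise, apply Lemma~\ref{lem:clock} to $V_2$ with $\sigma=t_b$, once with the ban and once without. The value $z=Y_2(t_b)$ is the same in both cases, and it has order $n\min(1,x_n)$ by Theorem~\ref{thm:main}(d). In both cases $\int_0^\infty J=O_P(n\rho)$ and $\cE_2(t_b)=O_P(n\rho+\sqrt z)$. So both hitting times equal
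\[
t_b+T(\epsilon)-T(z/n)+O_P\big(n\rho/z+z^{-1/2}+n^{-1/5}\big),
\]
and the error is $O_P(\rho+1/\ln(n\rho))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
If $\nu<\infty$, the first wave is given by Proposition~\ref{prop:waves}. If $\nu=\infty$, then $m=o(n)$, and Proposition~\ref{prop:lin}(b,c) gives $t_b=\lambda^{-1}\ln(m/W_n)+o_P(1)$. Lemmas~\ref{lem:frozen} and~\ref{lem:clock}, applied to $U_1$, then give the first wave.

We have $\int_{-\infty}^b\cI\le\Upsilon(b)/\gamma<\infty$ and $\cB\le c\beta\cI/\mu$. So the import process has finitely many exports, infected visitors and seeds. Take the coupling of Proposition~\ref{prop:couple} and put $\sigma=t^\dagger+\Delta_n$. Up to probability $o(1)$, the event $\{\cW>0\}$ is the event that place 2 contains an infectious vertex at time $\sigma$, so we may condition on it at that time.

Let $U=U_2$ if there is a ban, and $U=V_2$ otherwise. By \eqref{eq:BP},
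\[
Y_U(\sigma)=e^{\lambda\Delta_n}(\cW+o_P(1)),\qquad Z_U(\sigma)=e^{\lambda\Delta_n}(\kappa\cW+o_P(1)).
\]
With a ban, Lemma~\ref{lem:frozen} provides $D_0=O_P(1)$. Without one, take $D_0=J$, for which $\int_0^\infty J=O_P(n\rho)=O_P(1)$. On $\{\cW>0\}$, Lemma~\ref{lem:clock} therefore gives a wave centered at $t^\dagger+\lambda^{-1}\ln(n/\cW)=t_1-\lambda^{-1}\ln(\rho\cW)$.

On $\{\cW=0\}$, w.h.p.\ the import process has died out by time $\Delta_n$. With a ban, place 2 then stays free of infection, and $Y_2(\infty)\le O_P(1)+|V_2\setminus U_2|=o_P(n)$.

Without a ban, w.h.p.\ no infectious vertex is abroad or of type 2 at time $\sigma$. This state ends at rate at most $C\rho I_1$. Now $\gamma\int_\sigma^\infty I_1$ is the compensator of the type 1 recoveries after $\sigma$, and their number is $I_1(\sigma)+Y_1(\infty)-Y_1(\sigma)$. This is $o_P(n)$ if $\Delta_n$ grows slowly enough, by Lemma~\ref{lem:flux}, the first wave, and $\cI(\infty)=0$. So $\rho\int_\sigma^\infty I_1=o_P(1)$, and w.h.p.\ no further type 2 vertex is infected. This proves (b). It also gives $\tau_{1\to2}-t^\dagger\Rightarrow\zeta$, which completes (a).

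For (c), call a seed \emph{successful} if its $W^{(k)}$ is positive. An export that is present and infectious for time $\ell$ produces a successful seed with probability $\Psi(\ell)$. If it arrives at time $b-r$, it lasts longer than $\ell$ with probability $e^{-\gamma\ell-\mu\min(\ell,r)}$. So it succeeds with probability $q(r)$. A visitor infected at time $b-r$ succeeds with probability $\pi\mu(1-e^{-(\mu+\gamma)r})/(\mu+\gamma)$. Poisson thinning gives the formula for $\Theta$, and the bounds on $\cI$ and $\cB$ above give $\Theta(b)\le C\Upsilon(b)$.

The visitor term of $\Theta$ is positive and strictly increasing in $b$. The export term needs care, because a ban also strands exports in place 2. Its derivative in $b$ is
\[
\cI(b)q(0)+\int_0^\infty\cI(b-r)q'(r)\,dr .
\]
Since $\Psi'$ is decreasing,
\[
|q'(r)|=\mu e^{-\mu r}\int_r^\infty e^{-\gamma\ell}\Psi'(\ell)\,d\ell\le\mu e^{-(\mu+\gamma)r}q(0).
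\]
Also $\cI(b-r)\le e^{\gamma r}\cI(b)$. So the derivative is nonnegative. Finally, for $\nu<\infty$, dominated convergence gives $\Theta(b)\to\Theta(\infty)$ as $b\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intra}]
Put $\sigma=\tau_1(\epsilon)$ and $z=Y_2(\sigma)$. Replace $\beta L_{u\phi}$ by the integral of the transmission rate over the time that $u$ and $\phi$ spend together. In $Z_2$, replace $\beta(t-t_u)$ by the integral over $[t_u,t]$ of the rate in force in place 2. The proofs of Lemmas~\ref{lem:rate} and~\ref{lem:J} are unchanged. They give $\int_0^\infty J=O_P(n\rho)$ and, after $\sigma$,
\[
\Lambda_2=c\beta'Z_2S_2/n+O(J),\qquad\A Z_2=\Lambda_2-(\beta'+\gamma)Z_2 .
\]
Thus $\A Z_2\le-(\beta'+\gamma)(1-R_0')Z_2+CJ$. By (P1) and (P2), both $G=\int_\sigma^\infty Z_2$ and $Y'=Y_2(\infty)-z$ are $O_P(z+n\rho)$.

If $\nu<\infty$, then $\sigma=t_*+O_P(1)$, so $z=O_P(1)$ by Proposition~\ref{prop:lin}(b). This gives the first claim.

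In the second regime, Theorem~\ref{thm:main}(d) gives $z=(1+o_P(1))e^{\lambda T(\epsilon)}nx_n$. Hence $n\rho=o_P(z)$ and $z=o_P(n)$, and Lemma~\ref{lem:cons} gives $Z_2(\sigma)=\kappa z+o_P(z)$. The martingale parts of $Y_2$ and $Z_2$ after $\sigma$ are $O_P(\sqrt z)$. Since $Z_2(\infty)=0$,
\[
Y'=c\beta'G+o_P(z),\qquad(\beta'+\gamma)G=\kappa z+Y'+o_P(z).
\]
Solving gives $Y'=\kappa zR_0'/(1-R_0')+o_P(z)$.
\end{proof}

\section{Many Communities: Proof of Theorem~\ref{thm:many}}\label{app:many}

We work up to time $\bar t=\ln^2n$. Put $\eta=\rho\ln^2n$, which is polynomially small, and
\[
P_j=\eta N_j+\sum_{i\ne j}r_{ij}N_i,\qquad B_j=n^{-d_j}(\ln n)^{k_j},\qquad t(s)=s\lambda^{-1}\ln n .
\]

\paragraph{Step 1: drifts.}
The count $M_j$ increases only when a type $j$ vertex is infected abroad, a visitor is infected in place $j$, or an infectious vertex leaves home $j$ or arrives in place $j$. By \eqref{eq:local}, $\A M_j\le CP_j$, and \eqref{eq:D} holds for $V_j$ with $D=M_j+P_j$.

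In this appendix, let $H_j=\sum_uv_ue^{-\beta\ell_u^j}$, summed over infectious $u$. The weight $v_u$ is $1$ for a type $j$ vertex at home, $\vex$ for a visitor in place $j$, $\vre$ for a type $j$ vertex abroad, and $0$ otherwise. Then $|H_j-Z_j|\le M_j$. The weights satisfy
\[
c\beta-(\beta+\gamma)=\lambda,\qquad c\beta-(\beta+\gamma+\mu)\vex=\lambda\vex,\qquad\mu-(\gamma+\mu)\vre=\lambda\vre .
\]
So \eqref{eq:local} gives
\begin{gather}
\A H_j=\lambda H_j+\sum_{i\ne j}\Gamma_{ij}-c\beta\frac{Y_j}n\sum_{u\text{ in place }j}e^{-\beta\ell_u^j}+O(\eta N_j),\label{eq:Hj}\\
\Gamma_{ij}:=\vex\rho_{ij}\sum_{u\in V_i\text{ at home}}e^{-\beta\ell_u^j}+\vre\Lambda^{ji}\le Cr_{ij}N_i .\notag
\end{gather}
In particular, $\A H_j\le\lambda H_j+CP_j$. Also $\A N_j\le C(H_j+P_j)$, and $H_j$ has variance rate $O(N_j+P_j)$.

\paragraph{Step 2: a first-moment bound.}
Let $\bar N_j=\sup_{t\le\bar t}e^{-\lambda t}\mathbb EN_j(t)$. Taking expectations in the last two drift bounds and using $\eta\bar t\to0$, we get
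\[
\bar N_j\le C1_{\{j=1\}}+C\bar t\sum_ir_{ij}\bar N_i .
\]
Start from $\bar N_i\le Kn$ and iterate a fixed, sufficiently large number of times. This yields $\bar N_j\le n^{-d_j+o(1)}$.

Call a neighbor $i$ of $j$ \emph{tight} if $d_i+\alpha_{ij}=d_j$. Let $P_j'$ be $P_j$ with the tight terms removed. Then, for some $\delta_0>0$,
\begin{equation}\label{eq:loose}
\int_0^{\bar t}e^{-\lambda t}P_j'\,dt=O_P(n^{-d_j-\delta_0}).
\end{equation}
Also, for $j\ne1$ and $0<\delta<d_j$, w.h.p.\ $N_j(t(d_j-\delta))=0$.

\paragraph{Step 3: induction.}
We prove the following claims in order of increasing $d_j$, conditioned on a large outbreak.
\begin{enumerate}[label=(\roman*)]
\item For all $t\le\bar t$, $N_j(t)\le\Xi B_je^{\lambda t}$ and $M_j(t)+\int_0^tP_j\le\Xi B_je^{\lambda t}/\ln n$.
\item If $s\in(d_j,1+d_j)$ and $v\in\mathbb R$ are fixed and $t=t(s)+v$, then $\cE_j(t)=o_P(B_je^{\lambda t})$ and $Y_j(t)=B_je^{\lambda t}(W_n\varphi_j(s)+o_P(1))$.
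\end{enumerate}
For a tight neighbor $i$ we have $d_i<d_j$ and $k_i\le k_j-1$. Claim (i) for $i$ and the bound $N_i\le Kn$ give
\begin{equation}\label{eq:tight}
e^{-\lambda t}r_{ij}N_i(t)\le\Xi\,n^{-d_j}(\ln n)^{k_i}\min(1,n^{1+d_i}e^{-\lambda t}).
\end{equation}
With \eqref{eq:loose}, this yields $\int_0^{\bar t}e^{-\lambda t}P_j=O_P(B_j)$ and the bound on $\int_0^tP_j$ in (i). By (P1), $H_j\le\Xi B_je^{\lambda t}$. Now (P2) gives the rest of (i).

Let $t$ be as in (ii), so that $B_je^{\lambda t}$ tends to infinity and is $o(n)$. Lemma~\ref{lem:cons} with $D=M_j+P_j$ gives the bound on $\cE_j(t)$. Hence $H_j(t)=\kappa Y_j(t)+o_P(B_je^{\lambda t})$, and it remains to evaluate $e^{-\lambda t}H_j(t)$ from \eqref{eq:Hj}. After multiplication by $e^{-\lambda t}$ and integration, the term containing $Y_j/n$ contributes $O_P(B_j^2e^{\lambda t}/n)=o_P(B_j)$. By \eqref{eq:loose} and \eqref{eq:tight}, the term $O(\eta N_j)$ and all terms $\Gamma_{ij}$ other than those with $i\to j$ also contribute $o_P(B_j)$.

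For $j=1$ there are no other terms. The martingale part of $e^{-\lambda t}H_1$ after $t_0$ is $o_P(1)$, so $e^{-\lambda t}H_1(t)=\kappa W_n+o_P(1)$.

For $j\ne1$, fix a small $\delta>0$. W.h.p.\ $H_j=0$ at time $t(d_j-\delta)$. By \eqref{eq:loose}, \eqref{eq:tight} and (P1), the value of $e^{-\lambda t}H_j/B_j$ at time $t(d_j+\delta)$ tends to $0$ in probability as $n\to\infty$ and then $\delta\to0$. After that time, the integrated variance rate of $e^{-\lambda t}H_j$ is $O_P(B_jn^{-d_j-\delta})=o_P(B_j^2)$.

Now let $i\to j$ and fix $s'\in(d_j,1+d_i)$. Claims (i) and (ii) for $i$, and (i) for $j$, verify the hypotheses of Lemma~\ref{lem:flux} with
\[
\nu=\infty,\qquad t^\dagger=t(s'),\qquad m^\dagger=B_in^{s'}W_n\varphi_i(s').
\]
The sum in $\Gamma_{ij}$ equals $I_i+O(M_i)$. So by \eqref{eq:IB}, $\Gamma_{ij}(t(s'))=\frac12\theta\kappa\,r_{ij}m^\dagger(1+o_P(1))$. That is,
\[
e^{-\lambda t(s')}\Gamma_{ij}(t(s'))=\frac{\theta\kappa}2a_{ij}\frac{B_j}{\ln n}\big(W_n\varphi_i(s')+o_P(1)\big).
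\]
The bound \eqref{eq:tight} allows us to integrate this in $s'$ by bounded convergence, and shows that $s'>1+d_i$ contributes $o_P(B_j)$. Since $dt=\lambda^{-1}\ln n\,ds'$, letting $\delta\to0$ gives $e^{-\lambda t}H_j(t)=B_j(\kappa W_n\varphi_j(s)+o_P(1))$. This proves (ii).

\paragraph{Step 4: the waves.}
Choose $s\in(d_j,1+d_j)$ with $s>1+d_i$ for every tight neighbor $i$. Put $\sigma=t(s)$. Then $\varphi_j(s)=C_j$, so
\[
z:=Y_j(\sigma)=B_je^{\lambda\sigma}C_jW_n(1+o_P(1)),\qquad\cE_j(\sigma)=o_P(z).
\]
By \eqref{eq:loose} and \eqref{eq:tight}, $\int_\sigma^{\bar t}e^{-\lambda t}P_j=o_P(B_j)$. Since $\A M_j\le CP_j$ and $e^{-\lambda\sigma}M_j(\sigma)=o_P(B_j)$, (P1) gives $\int_\sigma^{\bar t}e^{-\lambda t}M_j=o_P(B_j)$ as well. So Lemma~\ref{lem:clock} applies with $D_0=M_j+P_j$. It gives a wave centered at
\[
\sigma+\lambda^{-1}\ln\frac nz=\lambda^{-1}\ln\frac n{B_jC_jW_n}+o_P(1),
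\]
which is $t_j+o_P(1)$. The probability of a large outbreak tends to $\pi$ by Section~\ref{sec:early}. \qed

\end{document}
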